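\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\stm}[1]{\par\medskip\noindent\underline{\textsl{#1:}}\ }
\newcommand{\pf}{\par\smallskip\noindent\underline{\textsl{Proof:}}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathbf e}

\title{\bf A Classification of Bernoulli Number Identities of Miki Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An identity of Miki type expresses an ordinary convolution of Bernoulli numbers through binomial convolutions. Dunne and Schubert found such identities for the weights $\Gamma(k+p)/k!$, and later authors extended them to any number of factors. We determine all ordinary convolutions, and all linear combinations of them, for which such an identity exists. On both sides we allow arbitrary weights with Fuchsian generating functions and any number of factors. The result is that the Dunne--Schubert weights and their derivatives in $p$, multiplied by exponentials $\omega^k$ with commensurable bases, account for every case. For example, $\sum_k B_kB_{n-k}/(k+1)$ has no identity of Miki type of any order. When an identity exists we give it explicitly, and we show that it has a unique normal form.
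\end{abstract}

\section{Introduction: Ordinary and binomial convolutions}

The Bernoulli polynomials have the generating function
\begin{equation}
b_x(t)=\frac{te^{xt}}{e^t-1}=\sum_{n\ge0}B_n(x)\frac{t^n}{n!}.
\end{equation}
Throughout we take $0\le x\le1$. This range contains the Bernoulli numbers $B_n=B_n(0)$, the numbers $\bar B_n=B_n(\frac12)$, and the values needed to express the Euler numbers.

Two sequences have an \emph{ordinary convolution} $\sum_k u_kv_{n-k}$ and a \emph{binomial convolution} $\sum_k\binom nk u_kv_{n-k}$. The second multiplies the exponential generating functions $\hat u(t)=\sum u_nt^n/n!$. For Bernoulli numbers the first multiplies two divergent series. Miki discovered that the two are nevertheless related.

\stm{Theorem 1.1} (Miki \cite{miki}) For $n\ge2$, with $H_n$ the harmonic number,
\begin{equation}
\sum_{k=1}^{n-1}\frac{B_{2k}B_{2n-2k}}{2k(2n-2k)}
=\sum_{k=1}^{n-1}\binom{2n}{2k}\frac{B_{2k}B_{2n-2k}}{2k(2n-2k)}+\frac{B_{2n}}nH_{2n}.
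\end{equation}

The Faber--Pandharipande--Zagier identity \cite{fp} is an analogue for $\bar B_n$, and Gessel \cite{gessel} gave a cubic version. Dunne and Schubert placed the quadratic identities in three continuous families, for the products $BB$, $\bar B\bar B$ and $B\bar B$. The first family is as follows.

\stm{Theorem 1.2} (Dunne and Schubert \cite[Theorem 4.1]{ds}) For $p\ge0$ and $n\ge2$, with $\beta$ the beta function,
\begin{multline}
\sum_{k=1}^{n-1}\frac{\Gamma(2k+p)\Gamma(2n-2k+p)}{(2k)!\,(2n-2k)!}B_{2k}B_{2n-2k}\\
=2\Gamma(2n+2p)\Bigl[\sum_{k=1}^n\frac{B_{2k}B_{2n-2k}}{(2k)!\,(2n-2k)!}\beta(2k+p,p+1)
+\frac{B_{2n}}{(2n)!}\sum_{k=1}^{2n-1}\beta(p+k,p+1)\Bigr].
\end{multline}

Pan and Sun \cite{ps,sp} extended this to Bernoulli polynomials and independent parameters. Fu, Pan and Zhang \cite{fpz} treated any number of factors, each with its own parameter and argument. Other identities of arbitrary order are due to Agoh and Dilcher \cite{ad} and to Dilcher and Vignat \cite{dv}. These papers give sufficient conditions for an identity to exist. Here we give a necessary and sufficient one. To state it we must say which weights and which right-hand sides are allowed.

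\stm{Definition 1.1} A sequence $h$ is a \emph{weight} if $K_h(t)=\sum_{k\ge0}h(k)t^k$ satisfies a Fuchsian differential equation, that is, a linear equation with polynomial coefficients whose singular points, including $\infty$, are all regular. It is a \emph{gamma weight of base} $\omega\in\C^*$ if $K_h$ is a linear combination of the functions
\[
(1-\omega t)^{-p}\log^j(1-\omega t),\qquad p\in\C,\quad j=0,1,2,\dots
\]

Weights include all hypergeometric terms for which $h(k+1)/h(k)$ has a finite nonzero limit, all periodic sequences, and the harmonic, Fibonacci and Ap\'ery numbers. Up to finitely many terms, the gamma weights of base $\omega$ are spanned by $\omega^k\Gamma(k+p)/k!$ and its derivatives in $p$. Examples with base $1$ are $1$, $1/k$ and $H_k$.

We write $\cS$ for the span of all sequences $h(k)B_k(x)$ with $h$ a weight, and $\cS_\omega$ for the span of those with $h$ a gamma weight of base $\omega$. Each of these spaces contains all finitely supported sequences.

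\stm{Definition 1.2} The space $\cB$ of \emph{binomial expressions} is the smallest vector space of sequences which contains $\cS$ and is closed under binomial convolution, shifts of the index, and termwise multiplication by weights.

\medskip
The right-hand sides of Theorems 1.1 and 1.2, and of the cubic identities in \cite{gessel,ds}, are binomial expressions in the index $2n$. The definition restricts neither the number of Bernoulli factors nor the way in which sums are nested. Our main result, Theorem 5.1, is this:
\begin{quote}\sl
A linear combination of ordinary convolutions of elements of $\cS$ belongs to $\cB$ if and only if it is a linear combination of shifted elements of $\cS$ and of ordinary convolutions each of which has all its factors in a single space $\cS_\omega$.
\end{quote}
In particular, let $N\ge2$ and let $h_1,\dots,h_N$ be hypergeometric terms with $h_j(k+1)/h_j(k)\to\omega_j\in\C^*$. Then
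\begin{equation}\label{single}
\sum_{k_1+\dots+k_N=n}\ \prod_{j=1}^Nh_j(k_j)B_{k_j}(x_j)
\end{equation}
is a binomial expression exactly when all ratios $\omega_i/\omega_j$ are rational and, for large $k$,
\begin{equation}\label{hyp}
h_j(k)=\omega_j^k\,Q_j(k)\,\frac{\Gamma(k+p_j)}{k!}
\end{equation}
with polynomials $Q_j$. Thus none of the sums
\[
\sum_{k=0}^n\frac{B_kB_{n-k}}{k+1},\qquad
\sum_{k=1}^n\frac{B_kB_{n-k}}{k^2},\qquad
\sum_{k=0}^n2^{k/2}B_kB_{n-k}
\]
has an identity of Miki type.

Section 2 gives the identities. That half of the theorem follows the plan outlined in \cite[Section 5]{ds} and can also be obtained by iterating \cite{fpz}. The new half is the converse, which occupies Sections 3--5. We show that in every other case the generating function has, on a remote sheet, a singularity that no binomial expression can have. Section 6 proves uniqueness of the normal form.

We use the notation
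\[
\ee(x)=e^{2\pi ix},\qquad IF(t)=\int_0^tF(s)\,ds,\qquad h\odot\sum_k f_kt^k=\sum_k h(k)f_kt^k .
\]

\section{Identities of arbitrary order for gamma weights}

A \emph{chain} of order $N$ is a sequence
\begin{equation}\label{chain}
Z_n=\sum_{k_1+\dots+k_N=n}\ \prod_{j=1}^Nh_j(n_j)\frac{B_{k_j}(x_j)}{k_j!},\qquad n_j=k_1+\dots+k_j .
\end{equation}
We have $\sum Z_nt^n=h_N\odot\bigl(b_{x_N}\cdot\bigl(h_{N-1}\odot(\cdots(h_1\odot b_{x_1}))\bigr)\bigr)$, so $n!Z_n\in\cB$.

The \emph{elementary weights} are the linear combinations of sequences which for large $k$ equal a product $\prod_i\Gamma(k+\alpha_i)/\Gamma(k+\alpha_i')$ or one of its derivatives in the parameters. They form an algebra. By the hypergeometric equation and its derivatives in the parameters, their generating functions are Fuchsian and singular only at $0,1,\infty$.

Let $0\le x_1\le\dots\le x_N\le1$. For a permutation $\pi$ of $\{1,\dots,N\}$ put $y_N^\pi=x_{\pi(N)}$ and, for $j<N$,
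\[
y_j^\pi=x_{\pi(j)}-x_{\pi(j+1)}+
\begin{cases}1&\text{if }\pi(j)<\pi(j+1),\\0&\text{otherwise.}\end{cases}
\]
All these numbers lie in $[0,1]$.

\stm{Lemma 2.1} With $S_j^\pi=s_{\pi(1)}+\dots+s_{\pi(j)}$,
\begin{equation}\label{add}
\prod_{j=1}^Nb_{x_j}(s_j)=s_1\cdots s_N\sum_\pi\prod_{j=1}^N\frac{b_{y_j^\pi}(S_j^\pi)}{S_j^\pi}.
\end{equation}
\pf For $s>0$ we have $b_x(s)/s=\sum_{m\ge1}e^{-(m-x)s}$. As in the theory of $P$-partitions \cite{stanley}, each vector of positive integers satisfies $m_{\pi(1)}\ge\dots\ge m_{\pi(N)}$, with strict inequality wherever $\pi(j)>\pi(j+1)$, for exactly one $\pi$. Summing over $m_{\pi(N)}$ and the gaps $m_{\pi(j)}-m_{\pi(j+1)}$ gives the term belonging to $\pi$.\done

\stm{Theorem 2.1} Put $P_j^\pi=p_{\pi(1)}+\dots+p_{\pi(j)}$. For $N\ge1$ and $n\ge0$, as meromorphic functions of the $p_j$,
\begin{multline}\label{master}
\sum_{k_1+\dots+k_N=n}\ \prod_{j=1}^N\frac{\Gamma(k_j+p_j)}{k_j!}B_{k_j}(x_j)\\
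=\Gamma(n+p_1+\dots+p_N)\sum_\pi\sum_{k_1+\dots+k_N=n}\ \prod_{j=1}^N\frac{B_{k_j}(y_j^\pi)}{k_j!}
\prod_{j=1}^{N-1}\beta\bigl(n_j+P_j^\pi,\,p_{\pi(j+1)}+1\bigr).
\end{multline}
\pf We may assume all $p_j>0$. Take the homogeneous part of degree $n$ in (\ref{add}) and integrate it against $\prod s_j^{p_j-1}e^{-s_j}ds_j$ over the positive orthant. The left side gives the left side of (\ref{master}). On the right, integrate successively over $S_1^\pi<S_2^\pi<\dots<S_N^\pi$. For $j<N$ the $j$th integral is
\[
\int_0^{S}u^{n_j+P_j^\pi-1}(S-u)^{p_{\pi(j+1)}}du
=\beta\bigl(n_j+P_j^\pi,p_{\pi(j+1)}+1\bigr)S^{n_j+P_{j+1}^\pi},\qquad S=S_{j+1}^\pi .
\]
The last integral gives the gamma factor.\done

\stm{Comment 2.1} Take $N=2$, $p_1=p_2=p$, an even $n\ge4$, and $(x_1,x_2)=(0,0)$, $(\frac12,\frac12)$ or $(0,\frac12)$. One obtains Theorems 4.1--4.3 of \cite{ds} on collecting the end terms by means of $\beta(p+1,p)-\beta(p+n,p)=\sum_{k=1}^{n-1}\beta(p+k,p+1)$.

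\stm{Corollary 2.1} An ordinary convolution of $N$ elements of $\cS_\omega$ is a linear combination of sequences $\omega^nn!Z_n$, with $Z$ a chain of order $N$ with elementary weights. Hence it belongs to $\cB$.

\pf The factor $\omega^n$ comes out of the sum, so let $\omega=1$. Divide (\ref{master}) by $\prod\Gamma(p_j)$. The weights on the left become the coefficients of $(1-t)^{-p_j}$. Replace $p_j$ by $p_j+\epsilon q_j$ with $q_j>0$. Each weight on the right has at $\epsilon=0$ a pole of order bounded independently of its index, and its Laurent coefficients are elementary weights. Compare powers of $\epsilon$, and vary the $q_j$ to separate the mixed derivatives in the $p_j$.\done

The formulas $B_k(1-x)=(-1)^kB_k(x)$ and $B_k(x)=d^{k-1}\sum_{r=0}^{d-1}B_k\bigl(\frac{x+r}d\bigr)$ give
\begin{equation}\label{mult}
\cS_\omega=\cS_{-\omega}\subset\cS_{d\omega}\qquad(d=1,2,\dots).
\end{equation}
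So Corollary 2.1 applies whenever the bases of the factors are \emph{commensurable}, that is, have rational ratios.

\section{Generating functions of binomial expressions}

Let $\hat\cB$ be the algebra of exponential generating functions of binomial expressions. The two shifts of the index act on it as $d/dt$ and $I$, and $IF=t\,(h\odot F)$ with $h(k)=1/(k+1)$.

For any weight $h$, the weight $\tilde h(k)=h(k)/(k+1)^L$ has generating function $(t^{-1}I)^LK_h$. If $L$ is large, all branches of this function are bounded near its singular points in $\C^*$, and we say that $\tilde h$ has a \emph{bounded kernel}. Moreover $h\odot F=(1+t\,d/dt)^L(\tilde h\odot F)$. Hence every $\Phi\in\hat\cB$ is built from polynomials and the $b_x$ by linear combinations, products, derivatives, and operations $h\,\odot$ with bounded kernel. We argue by induction on such a construction.

\subsection{Analytic continuation and growth}

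Let $\Sigma$ be a finite union of groups $\Z\mu$, $\mu\in\C^*$. For $T\ge2$, a \emph{$(q,T)$-polygon} is a polygonal path with at most $q$ sides which starts close to $0$, lies in $|t|\le T$, and keeps distance at least $1/T$ from $\Sigma$. It may cross itself.

The continuation statement in the next lemma is the classical one for Hadamard products; see \cite{lss,pm}. We also need a bound.

\stm{Lemma 3.1.1} For each $\Phi\in\hat\cB$ there is a set $\Sigma$ as above such that $\Phi$ continues analytically along every path that starts close to $0$ and avoids $\Sigma$. For each $q$ there is an $\eta$ such that $|\Phi|\le T^\eta$ along all $(q,T)$-polygons.

\pf Since $0\le x\le1$, we have $|b_x(t)|\le C(1+|t|)\bigl(1+1/\mathrm{dist}(t,2\pi i\Z)\bigr)$. Sums and products are immediate, and Cauchy's estimate deals with derivatives.

Let $\Phi=h\odot F$ with bounded kernel $K=K_h$. Let $V\subset\C^*$ be a finite set containing $1$ and the nonzero singular points of all branches of $K$. Put $\Sigma=\bigcup_{\sigma\in V}\sigma\Sigma_F$. For small $t$,
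\[
\Phi(t)=\frac1{2\pi i}\oint K(t/s)F(s)\frac{ds}s ,
\]
where the contour is a fixed small square about $0$. When $t$ runs along a polygon $\gamma$ avoiding $\Sigma$, the singular points $s=t/\sigma$ run along the polygons $\gamma/\sigma$. They meet neither each other nor $\Sigma_F$. So we can continue $\Phi$ by pushing the contour ahead of them in thin fingers.

The contour then stays arbitrarily close to the graph $G$ formed by the square and the $\gamma/\sigma$. As the kernel is bounded, we may collapse it onto $G$. This gives
\begin{equation}\label{segments}
\Phi(t)=\frac1{2\pi i}\sum_\nu\int_{e_\nu}K_\nu(t/s)F_\nu(s)\frac{ds}s ,
\end{equation}
with segments $e_\nu\subset G$ and branches $K_\nu,F_\nu$ of $K,F$.

The number of segments is bounded in terms of $q$ and $|V|$. Indeed, $G$ has boundedly many corners and crossings. The shape of the contour changes only when a moving point passes one of them, and then each strand there acquires at most one finger.

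Now let $\gamma$ be a $(q,T)$-polygon. Each $F_\nu$ is reached along the contour, hence along a $(q',CT)$-polygon for $F$ with $q'$ bounded. Each $K_\nu$ is reached along boundedly many segments and circular arcs. So only finitely many branches of $K$ occur, and they are $O((|u|+|u|^{-1})^{\eta'})$ at $u=t/s$ for some $\eta'$. The bound now follows from (\ref{segments}).\done

\stm{Lemma 3.1.2} An entire function in $\hat\cB$ is a polynomial.

\pf The set $\Sigma$ has $O(R)$ points in $|t|\le R$. So there are arbitrarily large squares centred at $0$ whose boundaries keep a fixed distance from $\Sigma$. They can be reached along a fixed ray of generic direction. Apply Lemma 3.1.1 and Liouville's theorem.\done

\subsection{Behaviour under dilation}

The next lemma provides an obstruction that works for binomial expressions of every order. Its point is that one exponent $\eta$ serves for all derivatives. The same condition defines regularity in Colombeau algebras \cite{ober}.

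\stm{Lemma 3.2.1} For each $\Phi\in\hat\cB$ there is a finite set $\Omega\subset\C^*$, containing $1$, with the following property. Let $a\neq0$. Let $0<\rho<1$ be so small that the sector $0<\arg(t/a)\le\rho$ misses $\Sigma$, and the disc $|t-a|\le\rho|a|$ meets $\Omega a$ only in $a$. Fix $q$. For $\lambda$ in an infinite set of positive integers, let $\gamma_\lambda$ be a $(q,\lambda^q)$-polygon ending at $\lambda ae^{i\rho}$, such that $\gamma_\lambda/\lambda$ keeps a fixed positive distance from $\Omega a$. Continue $\Phi$ along $\gamma_\lambda$ and then along the arc $\lambda ae^{i\theta}$. Then there is an $\eta$ such that, for every $j\ge0$,
\begin{equation}\label{regular}
\partial_\theta^j\,\Phi(\lambda ae^{i\theta})=O_j(\lambda^\eta)\qquad\text{uniformly for }\lambda^{-1/2}\le\theta\le\rho .
\end{equation}

\pf On a fixed interval $0<\rho'\le\theta\le\rho$, the estimate follows from Lemma 3.1.1 and Cauchy's estimate on discs of radius proportional to $\lambda$. We may therefore decrease $\rho$ at will, adding a chord to $\gamma_\lambda$, and we need only treat $\theta\le\rho/2$.

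On the arc in (\ref{regular}) we have $|\mathrm{Re}\,t|\ge c\sqrt\lambda$ with $c>0$. Since $0\le x\le1$, the function $b_x(t)$ differs there from one of $0,t,-t$ by a function all of whose derivatives are $O(e^{-c'\sqrt\lambda})$ with $c'>0$. So (\ref{regular}) holds for $b_x$, and it is clear for polynomials. It is preserved by sums and products, with the union of the sets $\Omega$. It is also preserved by $d/dt=(it)^{-1}\partial_\theta$.

Let $\Phi=h\odot F$ as in Lemma 3.1.1, and put $\Omega=\bigcup_{\sigma,\sigma'\in V}(\sigma'/\sigma)\Omega_F$. Let $G$ be the graph belonging to $\gamma_\lambda$. Then $G/\lambda$ keeps a fixed distance from each set $\Omega_F\,a/\sigma$. After decreasing $\rho$, the arcs $\{ae^{i\theta}/\sigma:0\le\theta\le\rho\}$ are disjoint and meet $G/\lambda$ only at $\theta=\rho$. So when $t=\lambda ae^{i\theta}$ moves along its arc, the existing fingers grow longer and no new ones appear. Thus $\Phi(t)$ is the sum (\ref{segments}), over segments independent of $\theta$, plus constant multiples of boundedly many integrals
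\begin{equation}\label{tips}
\int_0^{\rho-\theta}K_l(\sigma e^{-i\phi})\,F_l\bigl(\lambda ae^{i(\theta+\phi)}/\sigma\bigr)\,d\phi ,\qquad\sigma\in V .
\end{equation}

In (\ref{segments}), $\partial_\theta$ acts on the kernel as $iu\,d/du$, where $u=t/s$. For $\theta\le\rho/2$ the point $u$ keeps a fixed distance from $V$. By Cauchy's estimate on discs of radius $c|u|$, all these derivatives obey the same power bound as the kernel.

In (\ref{tips}), derivatives either fall on $F_l$ or produce boundary terms at $\phi=\rho-\theta\ge\rho/2$, where the kernel is smooth. The branch $F_l$ is reached along a polygon in $G$ with boundedly many sides, followed by the arc. So the induction hypothesis applies to it, with $a/\sigma$ in place of $a$. This proves (\ref{regular}).\done

\section{Singularities of ordinary convolutions}

\subsection{Jumps and convolution integrals}

Let $\cR$ be the space of germs at $0$, on the Riemann surface of the logarithm, which are bounded in sectors and are finite sums of terms $t^\alpha(\log t)^jg(t)$ with $g$ holomorphic. It is closed under
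\[
(F*G)(t)=\int_0^tF(s)G(t-s)\,ds .
\]
Call $F\in\cR$ \emph{tame} if it can be continued along each ray from $0$, passing to the left of a discrete set of singular points, and if at each such point it is a translate of an element of $\cR$. We also require that only finitely many directions modulo $2\pi$ carry singular points.

For a point $M$ on such a ray, the \emph{jump} $\Delta_MF\in\cR$ is
\[
\Delta_MF(t)=F^+(M+t)-F^-(M+t),\qquad\arg t=\arg M .
\]
Here $F^+$ passes to the left of $M$, $F^-$ passes to the right, and both pass to the left of all earlier singular points. As the singularities are bounded, $\Delta_MF=0$ exactly when $F^+$ is holomorphic at $M$. Put $\Delta_0F=F$.

Up to conventions these are \'Ecalle's lateral alien operators, and the next lemma is his product rule \cite{ecalle,sauzin}. We include a proof for our class of functions.

\stm{Lemma 4.1.1} If $F$ and $G$ are tame, so is $F*G$, and
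\begin{equation}\label{leibniz}
\Delta_M(F*G)=\sum_{M'+M''=M}\Delta_{M'}F*\Delta_{M''}G,\qquad M',M''\in[0,M].
\end{equation}
\pf Rotate so that $M>0$. On a thin bounded sector above the real axis the defining integral is valid, so $(F*G)^+=F^+*G^+$ on the axis. For $t$ near $M$, cut the interval of integration into short pieces. A piece is holomorphic in $t$ unless it contains a point $M'$ such that $F$ is singular at $M'$ and $G$ at $M''=M-M'$. Here $0$ counts as a singular point. The two end pieces give the terms with $M'=0$ and $M''=0$.

An interior piece has the form
\[
\int_{-\epsilon}^{\epsilon}F^+(M'+s)\,G^+(M''+\tau-s)\,ds,\qquad\tau=t-M .
\]
For $\tau<0$, split it at $s=\tau$ and $s=0$. Move $\tau$ to the positive axis through the upper ($+$) or lower ($-$) half-plane, keeping the three parts straight. The two results differ only on $0<s<\tau$, where the total integrand is $F^\pm G^+-F^\pm G^\pm+F^+G^\pm$. The difference is $(F^+-F^-)(G^+-G^-)$, which gives (\ref{leibniz}).

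The same integrals show that $F*G$ is bounded near $M$. Subtract a finite sum of terms $\tau^\alpha(\log\tau)^jg(\tau)$, $\mathrm{Re}\,\alpha\ge0$, with the same jump. What remains has a removable singularity. Hence $F*G$ is tame.\done

\stm{Lemma 4.1.2} For $\xi$ in a finite subset of $[0,1)$, let $\sum_\nu g_{\xi\nu}\otimes\varphi_{\xi\nu}$ be elements of $\cR\otimes_\C\cR$, not all zero. Then
\begin{equation}\label{contract}
\sum_{\xi,\nu}\ee(m\xi)\,g_{\xi\nu}*\varphi_{\xi\nu}(\cdot/m)\neq0
\end{equation}
for infinitely many positive integers $m$.

\pf The functions $\ee(m\xi)m^\alpha\log^jm$ are linearly independent on the large integers. Indeed, dividing a relation by its largest order of magnitude leaves a nontrivial combination of functions $\ee(m\xi)m^{iy}$, $y$ real, which tends to zero. This is impossible, as these functions are orthonormal for the logarithmic mean.

Apply the Laplace transform $t^{\alpha-1}\mapsto\Gamma(\alpha)X^\alpha$, and its derivatives in $\alpha$, term by term. This map $g\mapsto\tilde g$ is injective and turns $*$ into the product of formal series. If $\tilde\varphi=\sum_\alpha X^\alpha q_\alpha(\log X)$ with polynomials $q_\alpha$, then $\varphi(\cdot/m)$ goes to $\sum_\alpha m^{1-\alpha}X^\alpha q_\alpha(\log X-\log m)$. So each coefficient of the transform of (\ref{contract}) is a finite combination of the functions of $m$ above.

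If the sum vanishes for all large $m$, we conclude that $\sum_\nu\tilde g_{\xi\nu}\,q_{\xi\nu\alpha}(\log X-y)=0$ as a polynomial in $y$, for all $\xi$ and $\alpha$. Replace $y$ by $\log X-y$. The resulting equations say that all the given tensors vanish.\done

\subsection{The jumps of a single factor}

Fix finitely many weights. Let $V$ be the set of nonzero singular points of all branches of their generating functions. Choose $L$ so large that all branches of the $I^LK_h$ are H\"older continuous at the points of $V\cup\{0\}$. For $u\in\cS$ formed with these weights, put $F_u=I^L\hat u$.

The polar part of $b_x$ at $2\pi il$ is $-\ee(lx)/(1-t/(2\pi il))$. So for $u_k=h(k)B_k(x)$,
\begin{equation}\label{ml}
F_u(t)=-\sum_{0<|l|\le R}\ee(lx)(2\pi il)^L\,(I^LK_h)\Bigl(\frac t{2\pi il}\Bigr)+F_{u,R}(t),
\end{equation}
where $F_{u,R}$ is holomorphic in a disc whose radius tends to infinity with $R$. Hence $F_u$ and all its iterated jumps are tame, and their singular directions lie in one fixed finite set.

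A \emph{word} is a nonempty list $w=(c_1,\dots,c_r)$ of points on the surface of the logarithm, called its letters. Put $\Delta_w=\Delta_{c_r}\cdots\Delta_{c_1}$ and $mw=(mc_1,\dots,mc_r)$. The word is \emph{forward} if $0\le\arg c_i<\pi$ for all $i$. Its partial sums are then distinct and nonzero.

\stm{Lemma 4.2.1}
(a) For each word $w$ there are tame Fuchsian functions $\kappa_{w,\xi}$, $\xi\in[0,1)$, only finitely many of them nonzero, such that
\begin{equation}\label{scale}
\Delta_{mw}F_u(t)=m^L\sum_\xi\ee(m\xi)\,\kappa_{w,\xi}(t/m)\qquad(m=1,2,\dots).
\end{equation}
The family $\kappa_w(u)=(\kappa_{w,\xi})_\xi$ depends linearly on $u$.

(b) There is a finite set $Y\subset\C^*$, depending only on $V$, such that $\Delta_wF_u$ is singular only at $0$ and at points of $c_1Y$.

(c) Forward words of length greater than $|V|$ annihilate $F_u$.

\pf The term $l$ of (\ref{ml}) contributes to $\Delta_{mw}F_u$ only if $l=mz$, where $z=c_1/(2\pi i\sigma)$ is rational and $\sigma\in V$. The condition $mz\in\Z$ is periodic in $m$, so its indicator is a combination of characters $\ee(m\xi)$. The contribution is this indicator times $\ee(mzx)m^L$ times a fixed function of $t/m$. This gives (\ref{scale}). That formula determines the $\kappa_{w,\xi}$, so they are linear in $u$.

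In a nonzero contribution to $\Delta_wF_u$, all partial sums of $w$ lie in $2\pi il\,(V\cup\{0\})$. This gives (c). It also gives (b), with $Y$ the set of quotients $(\sigma''-\sigma')/\sigma$, where $\sigma\in V$ and $\sigma'\ne\sigma''$ lie in $V\cup\{0\}$.\done

If $u\in\cS_\omega$, then by (\ref{ml}) the singular points of $F_u$ lie in $(2\pi i/\omega)\Z$. Its jumps are finite sums of terms $t^\alpha\log^jt$, so every word of length at least two annihilates $F_u$. The last property characterizes sums of such sequences.

\stm{Lemma 4.2.2}
(a) If $\kappa_{(c)}(u)=0$ for all forward letters $c$, then $u$ is finitely supported.

(b) If $\kappa_{(c,c')}(u)=0$ for all forward letters $c$ and all letters $c'$, then $u\in\sum_\omega\cS_\omega$.

\pf (a) Replacing $l$ by $-l$ in the last proof gives $\kappa_{(-c),-\xi}(-t)=(-1)^L\kappa_{(c),\xi}(t)$, with $\xi$ taken modulo $1$. So $F_u$ has no singular point on any ray. It is entire, and Lemma 3.1.2 applies.

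(b) Choose finitely many pairwise incommensurable forward letters $\mu$ such that the groups $\Z\mu$ contain all singular points of $F_u$. By hypothesis each $\kappa_{(\mu),\xi}$ is holomorphic on the whole surface of the logarithm. Being Fuchsian, it is a finite sum of terms $t^\alpha\log^jt$. Here $\mathrm{Re}\,\alpha>0$ by the choice of $L$.

Choose a combination $K_0$ of the functions $(1-t)^\alpha\log^j(1-t)$, $\mathrm{Re}\,\alpha>0$, such that $-\mu^LK_0(t/\mu)$ has jump $\kappa_{(\mu),\xi}$ at $\mu$. Let $g$ be the gamma weight whose generating function is the $L$th derivative of $K_0$. By (\ref{ml}), the sequence $(2\pi i/\mu)^kg(k)B_k(\xi)$ produces the jump $m^L\ee(m\xi)\kappa_{(\mu),\xi}(t/m)$ at $m\mu$. Subtract all these sequences from $u$ and apply (a).\done

\section{The classification}

\subsection{Separating the factors}

Any finitely many elements of $\cS$ are linear combinations of finitely supported sequences and of \emph{generators} $u_1,\dots,u_s\in\cS$ with the following properties.
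\begin{itemize}
\item The generators are linearly independent modulo finitely supported sequences.
\item Some of them, the \emph{gamma generators}, lie in spaces $\cS_\omega$, and any two of their bases are equal or incommensurable.
\item The others are linearly independent modulo $\sum_\omega\cS_\omega$.
\end{itemize}
To find them, choose the last kind first, decompose what remains, and use (\ref{mult}). Let $E$ be the span of the generators, and choose $V$ and $L$ for them as in Section 4.2.

A linear combination $C$ of ordinary convolutions of the given elements now has the form
\begin{equation}\label{poly}
\sum_nC_nX^n=P\bigl(u_1(X),\dots,u_s(X)\bigr).
\end{equation}
Here $u_i(X)$ is the ordinary generating series of $u_i$, and $P$ is a polynomial with coefficients in $\C[X]$. In the next three lemmas $P$ has degree $N\ge2$, and $\Phi=I^{N(L+1)}\hat C$.

Since $(t^k/k!)*(t^l/l!)=t^{k+l+1}/(k+l+1)!$, a monomial $X^ju_{i_1}\cdots u_{i_d}$ contributes to $\Phi$ the function
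\[
\frac{t^k}{k!}*F_{u_{i_1}}*\dots*F_{u_{i_d}},\qquad k=j+(N-d)(L+1).
\]
We record the terms with $d=N$ by a nonzero tensor $\Theta\in\C[t]\otimes E^{\otimes N}$, symmetric in its last $N$ slots. For words $w_1,\dots,w_N$ put
\[
\Theta(w_1,\dots,w_N)=(1\otimes\kappa_{w_1}\otimes\dots\otimes\kappa_{w_N})\Theta .
\]
Let $[w_1,\dots,w_N]\in\cR$ be the image of $\Theta$ under the map
\[
g\otimes v_1\otimes\dots\otimes v_N\longmapsto g*\Delta_{w_1}F_{v_1}*\dots*\Delta_{w_N}F_{v_N}.
\]
If $\Theta(w_1,\dots,w_N)=0$, then $[w_1,\dots,w_N]=0$. Conversely, (\ref{scale}) and Lemma 4.1.2, applied to one slot at a time, give the following.
\begin{quote}
$(\dagger)$\ \ If $\Theta(w_1,\dots,w_N)\ne0$, we can choose positive integers $m_1,\dots,m_N$ in turn, each from an infinite set depending on the earlier choices, so that $[m_1w_1,\dots,m_Nw_N]\neq0$.
\end{quote}

\stm{Lemma 5.1.1} Let $w_1,\dots,w_N$ be forward words, and let $W$ be the concatenation of the blocks $m_1w_1,\dots,m_Nw_N$. If all ratios $m_{j+1}/m_j$ are large enough, then
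\begin{equation}\label{expand}
\Delta_{\lambda W}\Phi=N!\sum[\lambda w_1',\dots,\lambda w_N']\qquad(\lambda=1,2,\dots),
\end{equation}
where the sum runs over a finite set of tuples of forward words that is independent of $\lambda$. One tuple is $(m_1w_1,\dots,m_Nw_N)$, and all others have greater total length. The first letter of $w_j'$ has at least half the modulus of the first letter of $m_jw_j$.

\pf By (\ref{leibniz}), each letter of $W$ is split into parts on its own ray, and the parts are handed to the factors $F_u$. By Lemma 4.2.1(b), a factor whose first part was $c$ can afterwards receive only parts in $cY$. So the factors used before block $j$ can absorb only $O(m_{j-1})$ of any letter. The first letter of block $j$ must therefore give a part to an unused factor.

There are $N$ blocks, so monomials of degree less than $N$ contribute nothing. In degree $N$, the first letter of each block reaches exactly one unused factor, and no other letter reaches any. Number the factors in this order; the symmetry of $\Theta$ gives the factor $N!$. Let $w_j'$ be the word received by factor $j$.

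Factor $j$ receives all but $O(m_{j-1})$ of every letter of block $j$. Hence the total length of the $w_j'$ exceeds the length of $W$ unless no letter is split. Finally, a distribution of the parts is determined by finitely many choices of elements of $Y$, and all these conditions are invariant under dilation by $\lambda$.\done

\subsection{The weights must be gamma weights}

\stm{Lemma 5.2.1} If $C\in\cB$, then $\Theta$ involves only gamma generators.

\pf We have $\Phi\in\hat\cB$. Let $\Sigma$ and $\Omega$ be its sets from Section 3. Suppose that $\Theta$ involves some other generator.

\emph{Step 1: a further singularity.} By Lemma 4.2.2, the maps $\kappa_{(c)}$ with $c$ forward have no common kernel on $E$. The common kernel of the maps $\kappa_{(c,c')}$ lies in the span of the gamma generators. So there are forward words $w_1,\dots,w_N$ and a letter $c$, not necessarily forward, with
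\[
\Theta\bigl((w_1,c),w_2,\dots,w_N\bigr)\ne0 .
\]
By Lemma 4.2.1(c) we may choose them with the greatest possible total length. By $(\dagger)$, choose rapidly increasing $m_j$ with $[m_1(w_1,c),m_2w_2,\dots,m_Nw_N]\neq0$.

Apply $\Delta_{m_1c}$ to (\ref{expand}) with $\lambda=1$. By Lemma 4.2.1(b), the factors $2,\dots,N$ have no singular point in $0<|t|\le m_1|c|$. So only the first factor is affected. All terms of greater total length then vanish, by maximality. Therefore
\begin{equation}\label{nonzero}
\Delta_{m_1c}\Delta_W\Phi=N!\,[m_1(w_1,c),m_2w_2,\dots,m_Nw_N]\ne0 .
\end{equation}

\emph{Step 2: its position.} Let $W_0$ be the initial part of $W$ ending with the first letter of the last block. Let $c'$ be the next letter of the word $(W,m_1c)$. By (\ref{nonzero}), $\Delta_{c'}\Delta_{W_0}\Phi\neq0$. Let $A_1,\dots,A_r$ be the partial sums of $W_0$, and put $a=A_r+c'$.

The points $A_1,\dots,A_{r-1}$ do not depend on $m_N$. Also $A=A_{r-1}$ is nonzero, because $N\ge2$ and $W_0$ is forward. If $z$ is the first letter of $w_N$, then $A_r=A+m_Nz$, and
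\[
a=A+m_1c+m_Nz\qquad\text{or}\qquad a=A+m_N(z+z').
\]
The second case occurs when $w_N$ has a second letter $z'$, and then $z+z'\neq0$. In both cases $|a|\to\infty$ with $m_N$, and $A_r/a$ is a nonconstant M\"obius function of $m_N$. So for large $m_N$,
\begin{equation}\label{generic}
a\ne0,\qquad A_1,\dots,A_r\notin\Omega a .
\end{equation}
We now fix all the $m_j$.

\emph{Step 3: dilation.} For positive integers $\lambda$ put
\[
\Psi_\lambda(\tau)=(\Delta_{\lambda W_0}\Phi)\bigl(\lambda(\tau-A_r)\bigr).
\]
By Lemma 5.1.1 for $W_0$, and by (\ref{scale}), this is a finite sum
\begin{equation}\label{psi}
\Psi_\lambda(\tau)=\sum_\nu\lambda^{d_\nu}\ee(\lambda\xi_\nu)\,\psi_\nu(\tau-A_r),
\end{equation}
with integers $d_\nu\ge0$, real $\xi_\nu$, and fixed tame functions $\psi_\nu$. Continued in the direction of $c'$, the function $\Psi_1$ is singular at $a$.

On the other hand, $\Psi_\lambda(\tau)$ is a signed sum of $2^r$ branches of $\Phi(\lambda\tau)$. We check that Lemma 3.2.1 applies to them. Replace each side of the broken line $0,A_1,\dots,A_r,a$ by two sides lying slightly to its left, inside a sector in which the corresponding iterated jump is holomorphic. These sectors can be taken independent of $\lambda$. Stop just before $a$, and go around $a$ to a point $ae^{i\rho}$ with $\rho$ small.

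By (\ref{generic}), a generic such polygon avoids $\Omega a$ and does not return to $0$. We may also assume that it meets the line through each group $\Z\mu$ of $\Sigma$ transversally, and only at $0$, at points $A_i$, or at irrational multiples of $\mu$.

Dilate the polygon by $\lambda$. By equidistribution, for all $\lambda$ in a set $\Lambda$ of density one, it keeps distance at least $\mathrm{const}/\lambda$ from all points of $\Sigma$ other than $0$ and the $\lambda A_i$. Start it at a fixed small distance from $0$. Replace its passage through each $\lambda A_i$ by the required turns along a square of side $\lambda^{-2}$ centred there; the two terms of the jump differ by one turn. We obtain $2^r$ families of polygons as in Lemma 3.2.1. Hence, for one $\eta$ and every $j$,
\begin{equation}\label{bound}
\partial_\theta^j\,\Psi_\lambda(ae^{i\theta})=O_j(\lambda^\eta)\qquad(\theta=\lambda^{-1/2},\ \lambda\in\Lambda).
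\end{equation}
We may assume $\eta\ge\max d_\nu$.

\emph{Step 4: the contradiction.} By (\ref{psi}) there is a convergent expansion
\[
\Psi_\lambda(ae^{i\theta})=\sum_{\alpha,j}f_{\alpha,j}(\lambda)\,\theta^\alpha\log^j\theta ,
\]
in which each $f_{\alpha,j}$ is a combination of the functions $\lambda^{d_\nu}\ee(\lambda\xi_\nu)$. Since $\Psi_1$ is singular at $a$, some $f_{\alpha,j}$ with $j\geq1$ or $\alpha\notin\Z_{\ge0}$ is not identically zero. Fix such an $\alpha$, and the largest such $j$.

Let $D=\theta\,\partial_\theta$, let $J$ be a large integer, and put
\[
Q(D)=(D-\alpha)^j\prod_{\alpha'\ne\alpha}(D-\alpha')^{l}.
\]
Here $\alpha'$ runs over $0,1,\dots,J-1$ and the exponents of the expansion with real part less than $J$, and $l$ exceeds all powers of $\log\theta$ that occur. Then
\[
Q(D)\Psi_\lambda(ae^{i\theta})=c_J\,f_{\alpha,j}(\lambda)\,\theta^\alpha+O(\lambda^\eta\theta^{J-1}),\qquad c_J\ne0 .
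\]
But $Q(D)$ is divisible by $D(D-1)\cdots(D-J+1)=\theta^J\partial_\theta^J$. So by (\ref{bound}) the left side is $O(\lambda^\eta\theta^J)$ at $\theta=\lambda^{-1/2}$. For large $J$ it follows that $f_{\alpha,j}(\lambda)\to0$ as $\lambda\to\infty$ in $\Lambda$.

This is impossible. The coefficient of the highest power of $\lambda$ in $f_{\alpha,j}$ is a nonzero trigonometric sum. It is bounded and has positive mean square, so it cannot tend to zero on a set of density one.\done

\subsection{The bases must be commensurable}

\stm{Lemma 5.3.1} If $C\in\cB$, then in each monomial of $P$ of degree $N$ all generators have the same base.

\pf By Lemma 5.2.1 these are gamma generators. Suppose that a monomial has bases $\omega_1,\dots,\omega_N$ with $\omega_1/\omega_N\notin\Q$. Let $\mu_j$ be the forward one of $\pm2\pi i/\omega_j$. The map $\kappa_{(\mu_j)}$ kills the gamma generators of other bases. By Lemma 4.2.2(a) it is injective on the span of those of base $\omega_j$. Hence $\Theta((\mu_1),\dots,(\mu_N))\ne0$.

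Choose rapidly increasing $m_j$ by $(\dagger)$. Words of length at least two annihilate the gamma generators, so (\ref{expand}) reduces to a single nonzero term. Some branch of $\Phi$ is therefore singular at $\sum m_j\mu_j$, and this point lies in $\Sigma$.

We can choose $m_1,\dots,m_{N-1}$ so that no partial sum $m_1\mu_1+\dots+m_j\mu_j$, $j<N$, lies in $\Q\mu_N$. This excludes at most one value at each step. The infinitely many choices of $m_N$ then give pairwise incommensurable points of $\Sigma$. But $\Sigma$ is a finite union of groups $\Z\mu$.\done

These lemmas give the main theorem.

\stm{Theorem 5.1} The sequence $C$ in (\ref{poly}) is a binomial expression if and only if every monomial of $P$ of degree at least two is a product of gamma generators with a common base. Equivalently, a linear combination of ordinary convolutions of elements of $\cS$ belongs to $\cB$ if and only if it is a linear combination of shifted elements of $\cS$ and of ordinary convolutions each of which has all its factors in a single space $\cS_\omega$.

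\pf Monomials of the stated kind belong to $\cB$ by Corollary 2.1, and those of degree at most one belong to $\cB$ by definition. Conversely, let $C\in\cB$ and $\deg P\ge2$. By Lemmas 5.2.1 and 5.3.1 the monomials of highest degree are of the stated kind. Subtract them and repeat.\done

\stm{Theorem 5.2} Let $N\ge2$. Let $h_1,\dots,h_N$ be weights, none finitely supported, such that the branches of $K_{h_j}$ are singular only at $0$, $1/\omega_j$ and $\infty$. Then the sum (\ref{single}) is a binomial expression if and only if each $h_j$ is a gamma weight of base $\omega_j$ and all ratios $\omega_i/\omega_j$ are rational.

\pf Sufficiency follows from Corollary 2.1 and (\ref{mult}). For necessity, let $v_j$ be the sequence $h_j(k)B_k(x_j)$. By (\ref{ml}), the jump of $F_{v_j}$ at $2\pi i/\omega_j$ is, up to scaling, that of $I^LK_{h_j}$ at $1/\omega_j$. It is nonzero, since an entire Fuchsian function is a polynomial. So $v_j$ is not finitely supported, and the leading part of $P$ is a product of $N$ nonzero linear forms.

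A generator that occurs in one of these forms occurs in their product. By Theorem 5.1, therefore, $v_j\in\sum_\omega\cS_\omega$, and the jump of $I^LK_{h_j}$ is a finite sum of terms $t^\alpha\log^lt$. Subtract from $I^LK_{h_j}$ a combination of the functions $(1-\omega_jt)^\alpha\log^l(1-\omega_jt)$, $\mathrm{Re}\,\alpha>0$, with the same jump. What remains is entire and Fuchsian, hence a polynomial. So $h_j$ is a gamma weight of base $\omega_j$.

Finally, $F_{v_j}$ has jumps only in $(2\pi i/\omega_j)\Z$. So the $j$th linear form involves only generators whose base is commensurable with $\omega_j$. By Theorem 5.1, all the $\omega_j$ are commensurable.\done

\stm{Comment 5.1} This gives the criterion (\ref{hyp}). If $h$ is hypergeometric with limiting ratio $\omega$, then $\omega^{-k}h(k)$ has an asymptotic expansion $k^\alpha(c_0+c_1/k+\cdots)$. On the other hand, $\partial_p^j\Gamma(k+p)/k!\sim k^{p-1}\log^jk$. In a combination of the latter sequences, consider in each class of $p$ modulo $\Z$ the largest $j$, and for that $j$ the largest $\mathrm{Re}\,p$. Its leading term cannot cancel. So a hypergeometric gamma weight involves only $j=0$ and one class of $p$, which is the form (\ref{hyp}).

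\section{Uniqueness of the right-hand side}

We now determine the linear relations among the chains produced by Section 2. The closest result known to us is Bouillot's linear independence theorem for Hurwitz multizeta functions \cite{bouillot}. Here the parameters are arbitrary, and the coefficients of a relation may be any elementary weights in $n$.

Fix a basis $\mathcal G$ of the elementary weights modulo the sequences that are eventually polynomial. Call a chain (\ref{chain}) \emph{reduced} if all $x_j<1$, the weights $h_1,\dots,h_{N-1}$ lie in $\mathcal G$, and $h_N$ lies in $\mathcal G\cup\{1,k,k^2,\dots\}$. Write $Z(t)=\sum Z_nt^n$.

\stm{Theorem 6.1} The generating function of a chain with elementary weights is, in exactly one way, a polynomial plus a linear combination of functions $t^dZ(t)$ with $d\ge0$ and $Z$ reduced.

\pf \emph{Existence.} Expand each weight in terms of $\mathcal G$, the powers of $k$ and finitely supported sequences, and use $b_1=b_0+t$. Powers of $t$ move to the outside, shifting the weights they pass. A finitely supported weight, or a factor $t$ in place of some $b_x$, lowers the order.

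An inner weight $k^i$ acts as $D^i$, where now $D=t\,d/dt$. By the product rule it leads to products $b_xD^lb_y$. Such a product is a polynomial plus a combination of functions $t^dD^jb_z$, where $z$ is the fractional part of $x+y$. To see this, put $g_x=b_x/t$, and subtract from $g_xg_y^{(l)}$ a combination of $g_z,\dots,g_z^{(l+1)}$ with the same polar part at $0$. The difference is multiplied by $\ee(z)$ under $t\mapsto t+2\pi i$. So it is entire and bounded, hence constant. The derivatives on $b_z$ can be moved onto the neighbouring weights, and again the order has dropped. Existence follows by induction.

\emph{Uniqueness.} Let $v_h(u)=K_h(u+i0)-K_h(u-i0)$ for $u>1$. For an elementary weight this vanishes exactly when $h$ is eventually polynomial. Suppose there is a nontrivial relation, and let $N$ be the largest order in it. Divide the coefficient of $t^n$ by $(n+1)^L$, with $L$ larger than the degrees of the polynomial outer weights that occur. For each $d$, the new outer weights $h_N(k)/(k+d+1)^L$ have linearly independent functions $v_h$.

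Replace $t$ by $2\pi it$. Consider paths of increasing modulus that run close to the positive axis and avoid the integers. For a bounded kernel the contour in Lemma 3.1.1 grows a single finger. So $h\odot F$ equals $\frac1{2\pi i}\int v_h(t/s)F(s)\,ds/s$ along the path, plus a term that is the same for all these paths.

Given integers $0<m_1<\dots<m_r$, let $\delta_rF$ be the $r$-fold difference between passing above and below these points, all other integers being passed above. For $t$ just beyond $m_r$ we get
\[
\delta_r(h\odot F)(t)=\frac1{2\pi i}\int v_h(t/s)\,\delta_{r-1}F(s)\frac{ds}s ,
\]
over a clockwise loop from $t$ around $m_r$. The residue of $b_x(2\pi is)/s$ at $m$ is $\ee(mx)$. By induction, a chain of order $r$ satisfies
\[
\delta_rZ=(-1)^r\prod_{j=1}^r\ee(m_jx_j)\,v_{h_j}(m_{j+1}/m_j),\qquad m_{r+1}=t .
\]
Unbounded kernels are included by applying powers of $1+D$. The right side is holomorphic for $t>m_r$, so $\delta_N$ annihilates chains of order less than $N$.

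Apply $\delta_N$ to the relation, and let $d$ be the highest power of $t$ that occurs in order $N$. Fix reals $0<a_1<\dots<a_{N+1}$ and $l\in\Z^N$. Put $m_j=\lfloor\lambda a_j\rfloor+l_j$ and $t=\lambda a_{N+1}$, and divide by $t^d$. Let $\lambda\to\infty$ along a sequence on which all the numbers $\ee(\lfloor\lambda a_j\rfloor x_j)$ converge. The characters $l\mapsto\ee(\sum l_jx_j)$ are linearly independent. So for each $x\in[0,1)^N$ separately, the corresponding coefficients $c$ of the relation satisfy
\[
\sum_{h_1,\dots,h_N}c_{h_1,\dots,h_N}\prod_{j=1}^Nv_{h_j}(a_{j+1}/a_j)=0 .
\]
The ratios $a_{j+1}/a_j$ are independent variables, and in each slot the $v_h$ are linearly independent. So all these coefficients vanish, contrary to the choice of $N$ and $d$.\done

\stm{Comment 6.1} Consider any linear relation among elementary chains, the left sides of (\ref{master}) divided by $n!$, their derivatives in the $p_j$, and shifts of all these. Allow elementary weights in $n$ as coefficients. By Theorem 6.1, if the relation holds for large $n$, it follows from Theorem 2.1 and the reductions in the existence proof.

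\section{Conclusions}

Among all weights with Fuchsian generating functions, the families of Dunne and Schubert cannot be enlarged except by taking more factors, independent parameters and arguments, derivatives in the parameters, commensurable bases, and linear combinations. Allowing more Bernoulli factors or deeper nesting on the right-hand side gives no further cases.

Some related questions are not settled here. The estimates of Section 3 use $0\le x\le1$, so we have not treated arguments outside this interval. Weights that depend jointly on several summation indices in other ways, such as $\binom nk^2$ in \cite{sp}, are also outside our setting. So are sums $\sum_ih_i(n)C_i(n)$ of arbitrary ordinary convolutions with non-rational weights $h_i$.

\end{document}
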